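\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\CZ}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\begin{center}
{\LARGE\bf Completeness and Duality in Superintegrable\\[2mm] Chiral Potts Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Bethe ansatz of the superintegrable $N$-state chiral Potts model is complete for every $N$, size, charge and skewed boundary condition. Each $\tau^{(2)}$-eigenspace has dimension exactly $2^{m_E}$ and is an irreducible module of the Onsager algebra, and its Drinfeld polynomial has $m_E$ simple negative roots. With this we strengthen Roan's Kramers--Wannier duality in the superintegrable case. The temperatures $k'$ and $k'^{-1}$ are dual without any interchange of charge and boundary condition, up to an explicit conserved quantity with at most two values. Roan's duality map is unique up to functions of $\tau^{(2)}$, and we compute all its eigenvalues at the self-dual point.
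\end{abstract}
\noindent PACS: 05.50.+q, 02.30.Ik, 75.10.Pq

\section{Introduction}
The Kramers--Wannier duality \cite{KW} exchanges the ordered and disordered phases of the planar Ising model. Its counterpart in the $N$-state chiral Potts model (CPM) \cite{BPA} was discussed by Baxter \cite{B89} in a superintegrable case, and established for arbitrary rapidities by Roan \cite{R09}. Let $V_{r,Q}$ be the quantum space with boundary condition $r$ and $\ZZ_N$-charge $Q$. Roan's theorem provides an isomorphism $\Psi:V_{r,Q}\to V_{Q,r}$ which carries the model with temperature-like parameter $k'$ to the one with $k'^{-1}$. He used it to compare the Onsager-algebra symmetry \cite{GR,Dav,R05} of the superintegrable $\tau^{(2)}$-model with its $sl_2$-loop-algebra symmetry, for odd $N$ and in a special sector.

That comparison, like the later construction of eigenvectors in \cite{R10}, rests on a picture of the spectrum which goes back to \cite{AMP,B93}. In this picture each solution of the Bethe equation gives one $\tau^{(2)}$-eigenspace of dimension $2^{m_E}$, where $m_E$ is the degree of a polynomial $P$ with simple roots, and the Onsager algebra acts irreducibly on it. However, the functional relations \cite{BazS,BBP} only give necessary conditions on an eigenvalue. They do not say which solutions occur or how often, nor that the roots of $P$ are simple. We know of no proof of the picture for $N\ge3$. For $N=3$, Dasmahapatra, Kedem and McCoy \cite{DKM} found counting rules for Bethe roots and showed that these give the right number of states. The ground-state sector was analysed by Au-Yang and Perk \cite{AuP}. Closest to our work is that of Nishino and Deguchi \cite{ND}, who develop the algebraic Bethe ansatz of \cite{Tar}. They treat Bethe states with distinct roots in a special sector, take completeness as an assumption, and expect simple roots of $P$ for generic inhomogeneities. Related root-of-unity degeneracies of spin chains are studied in \cite{FM,B02,VOF,MLP,HGP}. For the spin-$\frac12$ XXZ chain, Onsager generators and a duality operator were recently constructed in \cite{VMY}.

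In the present paper we prove the whole picture, for all $N$, $r$, $Q$ and every size $L$, with no assumption on the Bethe roots (Theorems \ref{thm:comp} and \ref{thm:OA}). We then strengthen the duality of the superintegrable model in three ways. First, there is a duality $k'\leftrightarrow k'^{-1}$ inside each single space $V_{r,Q}$, also when $r\ne Q$; no such duality exists for a generic vertical rapidity. Second, $\Psi$ is unique up to functions of $\tau^{(2)}$ (Theorem \ref{thm:dual}). Third, for $r=Q$ we diagonalize $\Psi$, phases included (Theorem \ref{thm:Psi}). The last result concerns the point $k'=1$, whose study was proposed at the end of \cite{R09}.

Our starting point is the linear system of Belliard and Slavnov \cite{BS} for the scalar products of an eigenvector with off-shell Bethe vectors. They solve it when its rank is maximal. We read it as a divisibility condition in an exterior algebra and solve it when the rank drops, which is what causes the degeneracy. The use of self-adjointness to exclude multiple roots is modelled on the work of Mukhin, Tarasov and Varchenko on the XXX chain \cite{MTV}.

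The plan is the following. Section \ref{sec:model} fixes the models and states the known results that we use. In section \ref{ssec:poly} we represent the quantum space by alternating polynomials. The $\tau^{(2)}$-eigenspaces are computed in section \ref{ssec:eig}, and the roots of $P$ are shown to be simple in section \ref{ssec:roots}. Section \ref{ssec:OA} treats the Onsager algebra, section \ref{ssec:dual} the duality in a fixed sector, and section \ref{ssec:sd} the self-dual point. Section \ref{sec:end} lists what remains open.

Notation: Throughout, $N\ge2$, $L\ge1$, $\omega^{1/2}={\rm e}^{\pi{\rm i}/N}$, and congruences are modulo $N$. The Weyl operators on $\CZ^N$ are $X|\sigma\rangle=|\sigma+1\rangle$ and $Z|\sigma\rangle=\omega^\sigma|\sigma\rangle$. On the Fourier basis $|\widehat k\rangle=N^{-1/2}\sum_\sigma\omega^{-k\sigma}|\sigma\rangle$ they act by $X|\widehat k\rangle=\omega^k|\widehat k\rangle$ and $Z|\widehat k\rangle=|\widehat{k-1}\rangle$. We put $z=t^N$ and $\tr\,g=\sum_{j=0}^{N-1}g(\omega^jt)$, and write $\CZ[t]_M$ for the polynomials of degree at most $M$. A {\it string} is a set $\{u,\omega u,\dots,\omega^{N-1}u\}$ with $u\neq0$.

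\section{Superintegrable $\tau^{(2)}$-model and Chiral Potts Model}\label{sec:model}
For positive numbers $\xi_1,\dots,\xi_L$, not necessarily distinct, consider
\begin{equation}\label{L}
L_\ell(t)=\begin{pmatrix}1-\xi_\ell^{-1}tX_\ell&\xi_\ell^{-1/2}(1-\omega X_\ell)Z_\ell\\
-\xi_\ell^{-1/2}t(1-X_\ell)Z_\ell^{-1}&\omega X_\ell-\xi_\ell^{-1}t\end{pmatrix},\quad
L_1\cdots L_L=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\end{equation}
These matrices satisfy the Yang--Baxter relation of the asymmetric six-vertex model (\cite{BazS}, \cite{R09} (2.2)). Hence $\tau_\kappa(t)=A(t)+\kappa D(t)$ is a commuting family for each $\kappa\ne0$. The superintegrable $\tau^{(2)}$-matrix with boundary condition $r$ is $\tau^{(2)}(t)=\tau_{\omega^r}(\omega t)$. The homogeneous model has all $\xi_\ell=1$.

Let $V^M$ be spanned by the vectors $|\widehat k_1,\dots,\widehat k_L\rangle$ with $0\le k_\ell\le N-1$ and $\sum k_\ell=M$. The operators $A,D$ preserve the weight $M$, and $B$ lowers it by one. The charge-$Q$ space, on which $X:=\prod_\ell X_\ell$ equals $\omega^Q$, is $\bigoplus_{M\equiv Q}V^M$. It is denoted by $V_{r,Q}$ when $\kappa=\omega^r$. Put
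$$
h(t)=\prod_{\ell=1}^L(1-t/\xi_\ell)=1+\dots+h_\infty t^L,\qquad\gamma=\kappa\,\omega^{L+Q}.
$$
Both $t$-coefficients of $L_\ell$ are triangular. So every eigenvalue of $\tau_\kappa(t)$ of charge $Q$ has the form
\begin{equation}\label{adm}
\Lambda(t)=(1+\gamma)+\dots+h_\infty(\omega^Q+\kappa)\,t^L .
\end{equation}

\subsection{Normality, inversion and Bethe triples}
Let $\Pi_c=\left(\begin{smallmatrix}0&1\\c&0\end{smallmatrix}\right)$. Let $L'_\ell$ be the matrix (\ref{L}) formed with the Weyl pair $(\omega^{-1}X_\ell^{-1},Z_\ell^{-1})$. Taking adjoints entry by entry, one checks
$$
L_\ell(t)^\dagger=\omega^{-1}X_\ell^{-1}\,\Pi_{\bar t}L_\ell(\omega\bar t)\Pi_{\bar t}^{-1},\qquad
\omega^{-1}X_\ell^{-1}\,\Pi_{t/\omega}L_\ell(t)\Pi_{t/\omega}^{-1}={\rm dia}[1,\omega^{-1}]\,L'_\ell(t).
$$
For $|\kappa|=1$ the first identity gives $\tau_\kappa(t)^\dagger=\gamma^{-1}\tau_\kappa(\omega\bar t)$ in charge $Q$. Each $t$-coefficient of $\tau_\kappa$ on $V^M$ is thus a phase times a Hermitian matrix. Rellich's theorem (\cite{Kato}, II.6) diagonalizes an analytic Hermitian family in an analytic orthonormal basis, and we apply it to these commuting coefficients one after another.

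In a product of the second identities, the diagonal matrices can be moved to the right at the cost of multiplying each $Z_\ell^{-1}$ by a power of $\omega$. Hence $\kappa^{-1}\omega^{-L}X^{-1}\tau_\kappa$ is the transfer matrix with twist $\kappa^{-1}\omega^{-L}$ for an equivalent set of Weyl pairs, whose charge operator is $\omega^{-L}X^{-1}$. This is a form of the spin inversion of \cite{R10}. We record both facts.

\begin{lem}\label{lem:inv}
{\rm(I)} For $\kappa=\omega^r{\rm e}^{{\rm i}\epsilon}$ with $\epsilon$ real and small, $V^M$ has an orthonormal basis of common eigenvectors of the $\tau_\kappa(t)$ which is analytic in $\epsilon$.

\noindent{\rm(II)} If $\Lambda$ is an eigenvalue for $(\kappa,Q)$, then $\gamma^{-1}\Lambda$ is one for $(\kappa^{-1}\omega^{-L},-L-Q)$.
\end{lem}

A {\it Bethe triple} of $V_{r,Q}$ is a triple $(F,P_a,P_b)$ with the following properties. The polynomial $F(t)$ has degree $J\geq0$, satisfies $F(0)=1$, and does not vanish on a whole string. The integers $P_a,P_b\in\{0,\dots,N-1\}$ satisfy
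\begin{equation}\label{Pab}
P_aP_b=0,\qquad P_b-P_a\equiv r+Q+L,\qquad P_b+J\equiv Q\ \text{ or }\ r .
\end{equation}
Finally, the function
\begin{equation}\label{Lam}
\Lambda(t)=\frac{\omega^{P_b}h(t)F(\omega t)+\omega^{-P_a}h(\omega^{-1}t)F(\omega^{-1}t)}{F(t)}
\end{equation}
is a polynomial. This last condition is the Bethe equation, in a form that allows repeated and singular roots. As in \cite{B93,R09}, set
\begin{equation}\label{P}
P(z)=\omega^{-P_b}\,\tr\,\frac{h(\omega t)\cdots h(\omega^{N-1}t)}{t^{P_a+P_b}F(t)F(\omega t)},\qquad
m_E=\Big\lfloor\frac{(N-1)L-P_a-P_b-2J}{N}\Big\rfloor .
\end{equation}
We denote by $M_Q$ and $M_r$ the least integers $\ge P_b+J$ congruent to $Q$ and to $r$ respectively.

\subsection{Functional relations, Onsager algebra and duality}\label{ssec:known}
Here all $\xi_\ell=1$, and $k'>0$, $k'\ne1$. In normalized coordinates the rapidities $q=(x,y,\mu)$ lie on the curve
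\begin{equation}\label{curve}
(1-k')x^N=1-k'\lambda^{-1},\qquad(1-k')y^N=1-k'\lambda\qquad(\lambda=\mu^N,\ t=xy),
\end{equation}
and the superintegrable vertical rapidity is $p=(1,1,1)$. With $\sigma_{L+1}=\sigma_1-r$, the Boltzmann weights and the transfer matrix are
\begin{gather}
W(n)=\mu^{-n}\prod_{j=1}^n\frac{y-\omega^j}{1-\omega^jx},\qquad
\overline W(n)=\mu^{n}\prod_{j=1}^n\frac{\omega-\omega^jx}{y-\omega^j},\label{W}\\
\widehat T(q)_{\sigma',\sigma}=\prod_{\ell=1}^L\overline W(\sigma'_\ell-\sigma_\ell)W(\sigma'_\ell-\sigma_{\ell+1}),\qquad
\widetilde T(q):=\Big(\frac{1-x^N}{N(1-x)}\Big)^L\widehat T(q).\label{T}
\end{gather}
The quantum chain is $H(k')=H_0+k'H_1$, with the Hermitian operators
$$
H_0=-2\sum_{\ell=1}^L\sum_{j=1}^{N-1}\frac{Z_\ell^jZ_{\ell+1}^{-j}}{1-\omega^{-j}},\qquad
H_1=-2\sum_{\ell=1}^L\sum_{j=1}^{N-1}\frac{X_\ell^j}{1-\omega^{-j}}\qquad(Z_{L+1}=\omega^{-r}Z_1).
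$$
Note that $H_1=2M-(N-1)L$ on $V^M$. The following known results will be used, in section \ref{sec:dual} only.

\medskip\noindent{\bf(A)} (\cite{AMP,BBP}; \cite{R09}, section 2.2.) The $\widehat T(q)$ commute with each other, with $X$, with $\tau^{(2)}(t)$ and with the translation $S_R$. If $(x,y,\mu)=(1-2k'\epsilon,\,1+2k'\epsilon,\,1+2(k'-1)\epsilon)+O(\epsilon^2)$, then
$$
\widehat T(q)=1+\epsilon\big((N-1)L+H(k')\big)+O(\epsilon^2).
$$
In particular $H_0$ and $H_1$ commute with $\tau^{(2)}(t)$.

\medskip\noindent{\bf(B)} (\cite{BBP,B93}; \cite{R09}, section 2.1.) The following operator identities hold on $V_{r,Q}$:
\begin{align}
\tau^{(2)}(t)\,\widetilde T(x,\omega y,\mu)&=\gamma h(t)\widetilde T(x,y,\mu)+h(\omega t)\widetilde T(x,\omega^2y,\mu),\label{TQy}\\
\tau^{(2)}(t)\,\widetilde T(\omega x,y,\mu)&=h(t)\widetilde T(x,y,\mu)+\gamma h(\omega t)\widetilde T(\omega^2x,y,\mu),\label{TQx}\\
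\widetilde T(x,y,\mu)\,\widetilde T(y,x,\mu^{-1})&=N^{-L}S_R\,\tau^{(N)}(t).\label{TT}
\end{align}
Here $\tau^{(0)}=0$, $\tau^{(1)}=1$, and
\begin{equation}\label{fus}
\tau^{(j+1)}(t)=\tau^{(2)}(\omega^{j-1}t)\,\tau^{(j)}(t)-\gamma h(\omega^{j-1}t)^2\,\tau^{(j-1)}(t).
\end{equation}

\noindent{\bf(C)} (\cite{GR,Dav,DR}.) The pair $H_0,H_1$ satisfies the Dolan--Grady relations of the Onsager algebra. An irreducible subspace is therefore a tensor product of irreducible $sl_2$-modules of dimension $\geq2$, on which
$$
H_0=\alpha+2N\sum_iS^x_i,\qquad H_1=\beta-2N\sum_i(\cos\vartheta_i\,S_i^x-\sin\vartheta_i\,S_i^y).
$$
Here $S_i^x,S_i^y$ are the spin operators of the $i$th factor, $\alpha,\beta$ are scalars, and the $\cos\vartheta_i$ are distinct and different from $\pm1$.

\medskip\noindent{\bf(D)} (\cite{R09}, Proposition 3.1 and section 3.5.) For $\sum n_\ell\equiv r$, put $|Q;n\rangle=N^{-1/2}\sum_{\sigma_1}\omega^{-Q\sigma_1}|\sigma_1,\dots,\sigma_L\rangle$, where $\sigma_\ell-\sigma_{\ell+1}=n_\ell$. The unitary map
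$$
\Psi:V_{r,Q}\to V_{Q,r},\qquad|Q;n\rangle\mapsto|\widehat n_1,\dots,\widehat n_L\rangle,
$$
intertwines the $\tau^{(2)}$-matrices, and satisfies $\Psi H_0=H_1\Psi$ and $\Psi H_1=H_0\Psi$. The dual of $q$ is $q^*=(x\mu,y\mu^{-1},\mu^{-1})$, on the curve for $k'^{-1}$.

\medskip\noindent{\bf Remark.} The superintegrable rapidities of \cite{R09} carry two further integers $m,n$. In terms of $\omega^{m+n}X_\ell$, $\omega^{-m\ell}Z_\ell$ and $\omega^{-m}t$, the operators $\tau^{(2)},H_0,H_1$ there become ours, with $(r,Q)$ replaced by $(r+mL,\,Q+(m+n)L)$. Our statements on these operators thus cover all $m,n$.

\section{Completeness and Degeneracy in $\tau^{(2)}$-model}\label{sec:comp}
In this section the $\xi_\ell>0$ are arbitrary.

\subsection{Polynomial model of the quantum space}\label{ssec:poly}
Let $\langle\Omega|=\langle\widehat0,\dots,\widehat0|$. It is an eigenvector of $A(t)$ and $D(t)$ with eigenvalues $h(t)$ and $\omega^Lh(\omega^{-1}t)$. By the Yang--Baxter relation the $B(u)$ commute, and
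\begin{align*}
(t-u)B(u)A(t)&=(\omega t-u)A(t)B(u)+(1-\omega)tA(u)B(t),\\
(t-u)B(u)D(t)&=(t-\omega u)D(t)B(u)-(1-\omega)tD(u)B(t).
\end{align*}
Write $\langle u_1,\dots,u_M|=\langle\Omega|B(u_1)\cdots B(u_M)$ and $g(t)=\prod_{i=1}^M(t-u_i)$. The standard formula of the algebraic Bethe ansatz \cite{KBI} then reads
\begin{equation}\label{act}
\langle u_1,\dots,u_M|A(u_0)=\sum_{j=0}^M\frac{u_0\,h(u_j)\,g(\omega u_j)}{u_j\prod_{i\ne j}(u_j-u_i)}\,\langle u_0,\dots,\check u_j,\dots,u_M|,
\end{equation}
where $0\le i\le M$ and $\check u_j$ is omitted. For $D(u_0)$, replace $h(u_j)g(\omega u_j)$ by $\omega^{L+M}h(\omega^{-1}u_j)g(\omega^{-1}u_j)$.

To $\psi\in V^M$ we attach $f_\psi=\langle u_1,\dots,u_M|\psi\rangle$, a symmetric polynomial of degree $\le L-1$ in each variable. Let a prime refer to the sites $2,\dots,L$. For $\psi=|\widehat k\rangle\otimes\psi'$ one has
\begin{equation}\label{split}
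f_\psi=c_k\sum_{|I|=k}\ \prod_{i\in I}\prod_{\ell\ge2}\Big(\omega-\frac{u_i}{\xi_\ell}\Big)\prod_{j\notin I}\Big(1-\frac{u_j}{\xi_1}\Big)\prod_{i\in I,\,j\notin I}\frac{\omega u_j-u_i}{u_j-u_i}\ f_{\psi'}\big((u_j)_{j\notin I}\big),
\end{equation}
with $c_k=\xi_1^{-k/2}\prod_{j=1}^k(1-\omega^j)\ne0$. This is the usual two-site formula \cite{KBI}. It follows by induction on $M$ from $B=A_1B'+B_1D'$ and (\ref{act}), since the terms $j\neq0$ from $A_1$ and $D'$ cancel in pairs. We draw two conclusions by induction on $L$, starting from the empty chain.

First, $f_\psi$ vanishes whenever $N$ of its variables form a string. Indeed, a term of (\ref{split}) vanishes if $u_j=\omega^{-1}u_i$ with $i\in I$, $j\notin I$. So in a non-zero term the string lies inside $I$ or outside $I$. The former is impossible as $k<N$, and in the latter case $f_{\psi'}$ vanishes.

Second, $\psi\mapsto f_\psi$ is injective. Write $\psi=\sum_{l\le k}|\widehat l\,\rangle\otimes\psi'_l$ with $\psi'_k\ne0$. Put $u_i=\omega^{1-i}\xi_1$ for $1\le i\le k$, and keep the other variables generic. A non-zero term must have $1\in I$, then $2\in I$, and so on. Hence only $l=k$, $I=\{1,\dots,k\}$ contributes. The factors $\omega-u_i/\xi_\ell$ do not vanish, because $\xi_1/\xi_\ell>0$ and $1\le i\le N-1$. So $f_\psi\neq0$, as $f_{\psi'_k}\neq0$.

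Next we count dimensions, as for the functional models of \cite{FS}. Put $b(u)=\sum_{j=0}^{L-1}b_ju^j$ with indeterminates $b_j$. Evaluation on $b(u_1)\cdots b(u_M)$ identifies the linear forms on the degree-$M$ part of $\CZ[b_0,\dots,b_{L-1}]$ with the symmetric polynomials of degree $\le L-1$ in each variable. Such a polynomial vanishes on strings if and only if the form kills the ideal generated by the coefficients of $\prod_{j=0}^{N-1}b(\omega^ju)$. This product is a polynomial of degree $L-1$ in $u^N$. Its $L$ coefficients are forms of degree $N$ whose only common zero is $b=0$. The quotient is therefore a complete intersection, of dimension $N^L=\sum_M\dim V^M$. Thus every such polynomial vanishing on strings is an $f_\psi$.

Let $Y_M$ be the span of $t,t^2,\dots,t^{L+M-1}$, and regard $\bigwedge^MY_M$ as a space of alternating polynomials. We set
$$
\phi_\psi=f_\psi\cdot\prod_iu_i\prod_{i<j}(u_i-u_j)\ \in\ \textstyle\bigwedge^MY_M .
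$$
For any polynomial $\Lambda$ of the form (\ref{adm}), define Baxter's operator
\begin{equation}\label{D}
(\cD g)(t)=h(t)g(\omega t)+\gamma h(\omega^{-1}t)g(\omega^{-1}t)-\Lambda(t)g(t).
\end{equation}
It is $\CZ[z]$-linear, and
\begin{equation}\label{ends}
\omega^j\,\cD t^j=(\omega^j-1)(\omega^j-\gamma)\,t^j+\dots+h_\infty(\omega^j-\omega^Q)(\omega^j-\kappa)\,t^{L+j}.
\end{equation}
Hence $U_M:=\cD\,\CZ[t]_M$ lies in $Y_M$ when $M\equiv Q$. By (\ref{act}), with $g=\prod_{i\ge1}(t-u_i)$,
$$
u_0^{-1}\langle u_1,\dots,u_M|\big(\tau_\kappa(u_0)-\Lambda(u_0)\big)\psi\rangle
=\sum_{j=0}^M\frac{(\cD g)(u_j)\,f_\psi(u_0,\dots,\check u_j,\dots,u_M)}{u_j\prod_{i\ne j}(u_j-u_i)} .
$$
The vanishing of the right side is the system of \cite{BS}. After multiplication by $\prod_{i\geq0}u_i\prod_{0\le i<j}(u_i-u_j)$, the right side becomes, up to sign, the value of $\cD g\wedge\phi_\psi$ at $(u_0,\dots,u_M)$. For distinct $u_i$, the polynomials $g$ obtained by permuting $u_0,\dots,u_M$ span $\CZ[t]_M$. So an eigenvector satisfies $U_M\wedge\phi_\psi=0$, and the converse holds by injectivity. This proves:

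\begin{lem}\label{lem:wedge}
The map $\psi\mapsto\phi_\psi$ identifies $V^M$ with the elements of $\bigwedge^MY_M$ that vanish whenever $N$ variables form a string. For $M\equiv Q$, one has $\tau_\kappa(t)\psi=\Lambda(t)\psi$ for all $t$ if and only if $U_M\wedge\phi_\psi=0$.
\end{lem}

\subsection{The eigenspaces as exterior algebras}\label{ssec:eig}
Fix $\Lambda$ as in (\ref{adm}) and $M\equiv Q$, $M\geq0$. Let $\cE^M\subset V^M$ be the corresponding eigenspace. The condition $U_M\wedge\phi=0$ says that $\phi$ is divisible by $\det U_M$, the exterior product of a basis of $U_M$. So $\cE^M\ne0$ forces $\dim U_M\le M$, and then $\cD$ kills a non-zero element of $\CZ[t]_M$. From now on we assume only that $\cD$ kills some non-zero polynomial.

Over a point $z\ne0,\infty$, the operator $\cD$ acts on functions on a string. Writing $g_j=g(\omega^jt)$, and likewise $h_j,\Lambda_j$, its kernel consists of the $N$-periodic solutions of
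\begin{equation}\label{rec}
h_jg_{j+1}+\gamma h_{j-1}g_{j-1}=\Lambda_jg_j .
\end{equation}
For two solutions $g,\tilde g$, the Wronskian $C_j=h_j(g_{j+1}\tilde g_j-g_j\tilde g_{j+1})$ satisfies $C_j=\gamma C_{j-1}$. There are two cases.
\begin{itemize}
\item[(a)] The string contains a zero of $h$, say $h_0=0$. It contains only one, as the $\xi_\ell$ are positive. Then $g_0$ determines $g_{-1},\dots,g_{1-N}$, so the kernel has dimension at most 1.
\item[(b)] Otherwise $g_0,g_1$ determine $g$, so the kernel has dimension at most 2. By the Wronskian, dimension 2 requires $\kappa^N=1$.
\end{itemize}
By (a), $\cD$ has rank exactly $N-1$ over $\CZ[z]$. Its kernel in $\CZ[t]$ is thus $G\,\CZ[z]$, where $G$ is divisible by no non-constant polynomial in $z$. Put
$$
k=\lfloor(M-\deg G)/N\rfloor .
$$
If $k<0$, then $\cE^M=0$. Let $k\ge0$, so that $\dim U_M=M-k$.

To include $z=0,\infty$, let $\pi:{\bf P}^1\to{\bf P}^1$ be the map $t\mapsto z$. By (\ref{ends}), $\cD$ is a morphism of rank-$N$ vector bundles
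$$
\cD:\ {\cal A}=\pi_*{\cal O}\big(M[\infty]\big)\longrightarrow{\cal B}=\pi_*{\cal O}\big((L+M-1)[\infty]-[0]\big),
$$
whose spaces of global sections are $\CZ[t]_M$ and $Y_M$. Let ${\cal I}$ be its image, and let $\cS\supset{\cal I}$ be the rank-$(N-1)$ subbundle of ${\cal B}$ which agrees with ${\cal I}$ generically. The torsion sheaf $\cT=\cS/{\cal I}$ is supported exactly where the rank of $\cD$ is less than $N-1$. Replacing $M$ by $M+N$ twists everything by ${\cal O}(1)$, so $\cT$ is independent of $M$. The kernel of $\cD$ is ${\cal O}(k)$, and $H^1({\cal O}(k))=H^1({\cal A})=0$. Hence
\begin{equation}\label{coh}
H^0({\cal I})=U_M,\qquad H^1({\cal I})=H^1(\cS)=0,\qquad H^0(\cS)/U_M=H^0(\cT).
\end{equation}

We must decide which $\phi=\det U_M\wedge\eta$, with $\eta\in\bigwedge^kY_M$, vanish on strings. If $\eta\in\bigwedge^kH^0(\cS)$, then $\phi$ does, since the sections of $\cS$ span at most $N-1$ dimensions on a string. For $k=0$ there is nothing more to prove.

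Conversely, let $k\ge1$ and let $\phi$ vanish on strings. Now $M\ge N$, so $U_M$ restricts to a hyperplane in the functions on a generic string. Choose a basis $e_0,\dots,e_{N-1}$ of the linear forms on these functions, such that $e_0$ defines the hyperplane. Then $e_1,\dots,e_{N-1}$ are independent on $U_M$, so $U_M$ has a complement $U'$ in $Y_M$ on which they vanish. We may take $\eta\in\bigwedge^kU'$. With $\iota$ denoting contraction, vanishing on the string means
$$
(\iota_{e_1}\cdots\iota_{e_{N-1}}\det U_M)\wedge\iota_{e_0}\eta=0 .
$$
The first factor is a non-zero element of $\bigwedge U_M$, and the second lies in $\bigwedge U'$. Hence $\iota_{e_0}\eta=0$ in $\bigwedge(Y_M/U_M)$. As the string varies, the common kernel of the forms $e_0$ in $Y_M$ is $H^0(\cS)$. So $\eta\in\bigwedge^k(H^0(\cS)/U_M)$, and we arrive at

\begin{prop}\label{prop:ext}
Suppose $\cD$ kills a non-zero polynomial, and $k\geq0$. Under $\psi\mapsto\phi_\psi$,
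$$
\cE^M=\det U_M\wedge\textstyle\bigwedge^kH^0(\cS)\ \cong\ \bigwedge^kH^0(\cT).
$$
\end{prop}
{\bf Remark.} (1) For $k=0$ the eigenvector is $\det U_M$, a form of Slavnov's determinant (cf.\ \cite{BS}) which remains valid for repeated or singular roots.

\noindent(2) Let $\kappa^N\ne1$. By (a), (b) and (\ref{ends}), the rank of $\cD$ is $N-1$ everywhere, so $\cT=0$. Thus $\cE^M\ne0$ implies $k=0$, $\dim U_M=M$ and $\dim U_{M+N}=M+N-1$.

\medskip
Now let $\kappa=\omega^r$. Write $G=t^{P_b}F$ with $F(0)=1$, and define $P_a\in\{0,\dots,N-1\}$ by $\gamma=\omega^{P_b-P_a}$. By (\ref{ends}), the lowest and highest terms of $\cD G=0$ give (\ref{Pab}), and $\cD G=0$ itself is (\ref{Lam}). So $(F,P_a,P_b)$ is a Bethe triple. Conversely, a Bethe triple gives a polynomial $\Lambda$ of the form (\ref{adm}) for which $t^{P_b}F$ generates the kernel.

Let $\cD'$ be the operator (\ref{D}) for the inverted data of Lemma \ref{lem:inv}\,(II), that is, with $\gamma^{-1}$ and $\gamma^{-1}\Lambda$ in place of $\gamma$ and $\Lambda$. Then
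\begin{equation}\label{transp}
\cD(t^{P_b-P_a}f)=\gamma\,t^{P_b-P_a}\,\cD'f,\qquad\tr(f\,\cD g)=\gamma\,\tr(g\,\cD'f).
\end{equation}
So $G'=t^{P_a}F$ generates the kernel of $\cD'$, and $f\mapsto\tr(G'f)$ kills ${\cal I}$. As $F$ vanishes on no whole string, this map sends ${\cal B}$ onto ${\cal O}(n[\infty]-[0])$, where $n=\lfloor(P_a+J+L+M-1)/N\rfloor$. Its kernel is $\cS$. By (\ref{coh}),
$$
\dim H^0(\cT)=(L+M-1)-n-(M-k).
$$
Take $M=M_Q=P_b+J+\delta$, so that $k=0$, and put $\nu=P_a+P_b+2J+L$. If $\delta\ne0$, then (\ref{Pab}) gives $\nu\equiv r-Q\equiv-\delta$. In either case $n=\lfloor(\nu+\delta-1)/N\rfloor=\lceil\nu/N\rceil-1$. Therefore
\begin{equation}\label{length}
\dim H^0(\cT)=L-\lceil\nu/N\rceil=m_E .
\end{equation}

\subsection{The roots of the polynomial $P$}\label{ssec:roots}
We keep $\kappa=\omega^r$, and show in three steps that $P$ has $m_E$ simple non-zero roots. An index $\epsilon$ refers to the twist $\omega^r{\rm e}^{{\rm i}\epsilon}$, and a dot to the derivative at $\epsilon=0$.

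\medskip\noindent{\it Step 1: $\cT$ vanishes at $z=0$ and $z=\infty$.} Take $M=M_Q$. At $0$ it suffices to find elements of the image of $\cD$ of each exact order $1,\dots,N-1$ in $t$. At $\infty$ it suffices to find local sections of the image of each exact degree $L+M-j$, $1\le j\le N-1$. By (\ref{ends}), the $\cD t^j$ and $\cD t^{M-j}$ provide them, except for one missing order if $\gamma\ne1$ and one missing degree if $r\not\equiv Q$.

The form $\tr(fg)$, divided by a power of $z$, is a perfect pairing between $\CZ[[t]]$ and $t\CZ[[t]]$ over $\CZ[[z]]$. It is likewise perfect between $t^a\CZ[[t^{-1}]]$ and $t^b\CZ[[t^{-1}]]$ when $a+b\equiv-1$. The inverted charge is $-L-Q$, so by (\ref{transp}) $\gamma\cD'$ is the transpose of $\cD$ at both points. The two ranks agree, and at each point we may pass to the inverted data. Inversion exchanges $P_a$ and $P_b$, and turns $\deg G\equiv Q$ into $\deg G'\equiv-L-r$. So at $0$ we may assume $P_b\ne0$, and the missing order is $P_b$. At $\infty$ we may assume $\deg G\equiv r\not\equiv Q$, and the missing degree is $L+\deg G$.

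By Proposition \ref{prop:ext} and Lemma \ref{lem:inv}\,(I), $\Lambda$ extends to an analytic eigenvalue $\Lambda_\epsilon$ on $V^M$. The kernel of $\cD_\epsilon$ on $\CZ[t]_M$ is non-zero, and is a line at $\epsilon=0$. Hence it is spanned by an analytic $G_\epsilon$ which equals $G$ at $\epsilon=0$. So $\dot\cD G=-\cD\dot G$ lies in the image of $\cD$. Differentiating (\ref{ends}), we see that $\dot\cD G$ has exact order $P_b$ if $P_b\ne0$, and exact degree $L+\deg G$ if $\deg G\not\equiv Q$. This is the missing element.

\medskip\noindent{\it Step 2: $\cT$ is supported at $m_E$ distinct points.} Let $m_E\geq1$. By Step 1, $H^0(\cT)$ is the torsion submodule of the $\CZ[z]$-module $t\CZ[t]/\cD\,\CZ[t]$. By (a) and (b), the fibres of this module have dimension at most 2, of which the free part takes one. So $H^0(\cT)$ is cyclic at each point, and it suffices to show that multiplication by $z$ is diagonalizable on it.

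Take $M=M_Q+N$, so that $\cE^M\cong H^0(\cT)$. By Lemma \ref{lem:inv}\,(I), $\cE^M$ has a basis consisting of limits of eigenvectors $\psi_\epsilon$. Let $\det U_M\wedge\eta$ represent one such limit, and form $U_{M,\epsilon}$ with the eigenvalue of $\psi_\epsilon$. For small $\epsilon\ne0$, Remark (2) above shows that $\psi_\epsilon$ is represented by a multiple of $\det U_{M,\epsilon}$. Hence $U_{M,\epsilon}$ tends to $U_M+\CZ\eta$ in the Grassmannian.

The space $U_{M+N,\epsilon}$ has dimension $M+N-1$ and contains $U_{M,\epsilon}$ and $zU_{M,\epsilon}$. Any limit point of it therefore contains $\eta$ and $z\eta$. It also contains $U_{M+N}$, which has dimension $M+N-2$. So $\eta$ and $z\eta$ are linearly dependent in $H^0(\cT)$. Thus $H^0(\cT)$ has a basis of eigenvectors of $z$.

\medskip\noindent{\it Step 3: the support of $\cT$ is the zero set of $P$.} Let $\Lambda^{(N)}(t)$ be the principal minor of $-\cD$ on the points $j=1,\dots,N-1$ of the string. It is a tridiagonal determinant, so it is the value of $\tau^{(N)}(t)$ given by (\ref{fus}). For generic $t$, it equals $h_1\cdots h_{N-1}g_N$, where $g$ is the solution of (\ref{rec}) with $g_0=0$, $g_1=1$. The Wronskian of $g$ and $G$ is $C_j=\gamma^jh_0G_0$. Summing the differences of $g_j/G_j$ gives
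\begin{equation}\label{tauN}
\Lambda^{(N)}(t)=h_0\cdots h_{N-1}\,G_0^2\sum_{j=0}^{N-1}\frac{\gamma^j}{h_jG_jG_{j+1}}=G(t)\,G'(t)\,P(z).
\end{equation}
The kernels of $\cD$ and of its transpose are generically spanned by $G$ and $G'$. By (\ref{tauN}), the adjugate of $\cD$ on a string is therefore $\pm P(z)\,(G_iG'_j)_{i,j}$. Neither $G$ nor $G'$ vanishes on a whole string. So $P$ is regular for $z\ne0,\infty$, and vanishes there exactly on the support of $\cT$. By (a), $P(\xi_\ell^N)\ne0$ and $F(\xi_\ell)\ne0$.

Since $P_a+P_b<N$, formula (\ref{P}) shows that $P$ is regular at $z=0$ and has degree at most $m_E$. By Steps 1 and 2 it has $m_E$ distinct non-zero roots. Together with Lemma \ref{lem:inv}\,(I), Proposition \ref{prop:ext} and (\ref{length}), this gives our first main result.

\begin{thm}\label{thm:comp}
Let $N\ge2$, $L\ge1$, $r,Q\in\ZZ_N$ and $\xi_1,\dots,\xi_L>0$ be arbitrary.

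\noindent{\rm(I)} The family $\tau^{(2)}(t)$ is diagonalizable on $V_{r,Q}$. Its eigenvalues $\Lambda(\omega t)$ correspond bijectively, by $(\ref{Lam})$, to the Bethe triples of $V_{r,Q}$.

\noindent{\rm(II)} The eigenspace of a Bethe triple is $\cE=\bigoplus_{k=0}^{m_E}\cE^{M_Q+kN}$, with $\dim\cE^{M_Q+kN}=\binom{m_E}{k}$. In particular $\dim\cE=2^{m_E}$.

\noindent{\rm(III)} $P(z)$ is a polynomial of degree exactly $m_E$. Its roots $z_1,\dots,z_{m_E}$ are simple, and differ from $0$ and from all $\xi_\ell^N$. Moreover $F(\xi_\ell)\ne0$.
\end{thm}

\section{Onsager-algebra Symmetry and Duality in Chiral Potts Model}\label{sec:dual}
From now on all $\xi_\ell=1$. We fix a Bethe triple with eigenspace $\cE\subset V_{r,Q}$, and put
$$
\cos\theta_i=\frac{z_i+1}{z_i-1},\qquad\varepsilon_i(k')=\sqrt{1+k'^2-2k'\cos\theta_i}\,.
$$
By Theorem \ref{thm:comp}\,(III), the $\cos\theta_i$ are distinct complex numbers different from $\pm1$.

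\subsection{Irreducibility of the Onsager sectors}\label{ssec:OA}
We first recover the possible eigenvalues of $\widetilde T(q)$ on $\cE$. The argument is Baxter's \cite{B93}; we repeat it to show that it needs only Theorem \ref{thm:comp} and (A), (B). Take a common eigenvector in $\cE$ of the $\widetilde T(q)$ and $S_R$, and write its eigenvalue as $x^{P_a}y^{P_b}F(t)\,g$.

Equations (\ref{TQy}) and (\ref{TQx}) are the kernel equations of $\cD$ and $\cD'$ on a string. These kernels are generically spanned by $G$ and $G'$. So $g$ is invariant under $y\mapsto\omega y$ and $x\mapsto\omega x$, and is a rational function of $\mu$. By (\ref{W}), $g(\omega\mu)=\omega^{-r}g(\mu)$. Since $\widetilde T(p)=1$, we have $g(1)=1/F(1)$, and $g$ is regular at $\lambda=1$. For $\lambda\ne0,1,\infty$ the weights are finite. There $g$ has no pole, because $F$ vanishes on no whole string, and because a pole at $x=0$ or $y=0$ would have order at least $N>P_a,P_b$. Hence $\mu^rg$ is a Laurent polynomial in $\lambda$.

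By (\ref{TT}) and (\ref{tauN}), $g(\mu)g(\mu^{-1})$ is a non-zero multiple of $P(z)$. With $w=\frac{\lambda+1}{\lambda-1}$, the curve (\ref{curve}) gives $(1-k')^2w^2=(1-k')^2+4k'/(1-z)$. So $z=z_i$ holds at two reciprocal values of $\lambda$, given by $(1-k')w=\pm\varepsilon_i$, and $g$ has one zero from each pair. The eigenvalue is therefore
\begin{equation}\label{Tev}
x^{P_a}y^{P_b}\mu^{-P_\mu}\frac{F(t)}{F(1)}\prod_{i=1}^{m_E}\frac{(\lambda+1)-(\lambda-1)w_i}{2\lambda},\qquad w_i=\frac{s_i\varepsilon_i(k')}{1-k'},
\end{equation}
for some integer $P_\mu$ and signs $s_i=\pm1$. By (A), every eigenvalue of $H(k')$ on $\cE$ then has the form
\begin{equation}\label{E}
E(s;k')=\alpha+k'\beta+N\sum_is_i\varepsilon_i(k'),
\end{equation}
with $\alpha=2P_\mu+Nm_E-(N-1)L$ and $\alpha+\beta=2(P_b-P_a)$.

Let $\cE'\subset\cE$ be a non-zero subspace invariant under $H_0$ and $H_1$. Fix an interval of positive $k'\neq1$ without branch points of the $\varepsilon_i$. There are countably many pairs $(P_\mu,s)$. So for one of them, (\ref{E}) is a root of the characteristic polynomial of $H(k')|_{\cE'}$ for uncountably many $k'$, and hence identically. The $\varepsilon_i^2$ have simple zeros, and no two of them share a zero. Analytic continuation in $k'$ thus changes the signs $s_i$ independently, and yields $2^{m_E}$ distinct roots. By Theorem \ref{thm:comp}\,(II), $\cE'=\cE$. So $\cE$ is irreducible, and each $s$ occurs once, with the same $P_\mu$.

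For real $k'$ all these roots are real, hence so is each $\varepsilon_i(k')$. This forces $-1<\cos\theta_i<1$, that is, $z_i<0$. We take $0<\theta_i<\pi$ and $\varepsilon_i>0$.

The mean of $H_1$ on $\cE$ is $\beta$, and that of $H_0$ is $\alpha$. By (D), the latter is the mean of $H_1$ on the eigenspace of the same triple in $V_{Q,r}$. Theorem \ref{thm:comp}\,(II) now gives
\begin{equation}\label{ab}
\alpha=2M_r+Nm_E-(N-1)L,\qquad\beta=2M_Q+Nm_E-(N-1)L,\qquad P_\mu=M_r .
\end{equation}

Apply (C) to $\cE$. Comparing the branch points of the eigenvalues of $H(k')$ shows $\{\cos\vartheta_i\}=\{\cos\theta_i\}$. So there are $m_E$ tensor factors, all of dimension 2. Equivalent irreducible pairs of Hermitian operators are unitarily equivalent. After a rotation in each factor, we get a unitary identification $\cE=(\CZ^2)^{\otimes m_E}$ under which, in Pauli matrices,
\begin{equation}\label{Pauli}
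H(k')=\alpha+k'\beta+N\sum_{i=1}^{m_E}\Big((1+k')\sin\tfrac{\theta_i}2\ \sigma_i^z+(1-k')\cos\tfrac{\theta_i}2\ \sigma_i^x\Big).
\end{equation}

Let $v(s;k')$ be a unit vector on which the $i$th summand equals $s_i\varepsilon_i(k')$, chosen continuous in $k'>0$. Outside a countable set of $k'$, the values (\ref{E}) for different pairs $(P_\mu,s)$ are distinct. There $v(s;k')$ has the $\widetilde T$-eigenvalue (\ref{Tev}) with the same $s$, and continuity extends this to all $k'\ne1$. Finally, by Burnside's theorem $H_0,H_1$ generate ${\rm End}\,\cE$, and the projection onto $\cE$ is a polynomial in the coefficients of $\tau^{(2)}$. To sum up:

\begin{thm}\label{thm:OA}
In the homogeneous superintegrable CPM, for all $N,L,r,Q$:

\noindent{\rm(I)} Every $\tau^{(2)}$-eigenspace in $V_{r,Q}$ is an irreducible Onsager-algebra module, given by $(\ref{ab})$ and $(\ref{Pauli})$. The roots of its polynomial $P$ are simple and negative.

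\noindent{\rm(II)} For $k'>0$, $k'\ne1$, the vectors $v(s;k')$ of all Bethe triples form a basis of $V_{r,Q}$. Their $\widetilde T(q)$-eigenvalues are $(\ref{Tev})$ with $P_\mu=M_r$.

\noindent{\rm(III)} Every operator on $V_{r,Q}$ commuting with all $\tau^{(2)}(t)$ is a polynomial in $H_0$, $H_1$ and the coefficients of $\tau^{(2)}(t)$.
\end{thm}
{\bf Remark.} By (III), the Onsager algebra accounts for all the degeneracy of $\tau^{(2)}$. In particular, the loop-algebra generators of the XXZ chain in \cite{ND,R09} are such polynomials wherever they commute with $\tau^{(2)}$, for even as well as odd $N$.

\subsection{Duality at fixed charge and boundary condition}\label{ssec:dual}
Define operators $\cR$ and $\Gamma$ on $V_{r,Q}$ by their restrictions to the eigenspaces:
\begin{equation}\label{R}
\cR|_\cE=\prod_{i=1}^{m_E}(-\sigma_i^z),\qquad\Gamma|_\cE=M_r-M_Q=\tfrac12(\alpha-\beta).
\end{equation}
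Let $d\equiv r-Q$ with $0\le d\le N-1$. By (\ref{Pab}), $\Gamma=d$ if $P_b+J\equiv Q$, and $\Gamma=d-N$ otherwise.

Conjugation by $\cR$ changes the sign of each $\sigma_i^x$ in (\ref{Pauli}). It thus exchanges $H_0-\alpha$ and $H_1-\beta$, and $\cR v(s;k')$ is a multiple of $v(s;k'^{-1})$. Under $(q,k')\mapsto(q^*,k'^{-1})$ with $s$ fixed, $t$ is unchanged, $\lambda\mapsto\lambda^{-1}$ and $w_i\mapsto-w_i$. Each factor of the product in (\ref{Tev}) is then multiplied by $\lambda$. So the whole eigenvalue is multiplied by $\mu$ to the power
$$
P_a-P_b+2P_\mu+Nm_E=-\tfrac12(\alpha+\beta)+\alpha+(N-1)L=(N-1)L+\Gamma .
$$

Next, let $\Phi:V_{r,Q}\to V_{Q,r}$ intertwine the $\tau^{(2)}$-matrices and satisfy $\Phi H(k')=k'H(k'^{-1})\Phi$ for two values of $k'$. By (D), $\Psi^{-1}\Phi$ preserves each $\cE$ and commutes with $H_0$ and $H_1$. By Schur's lemma it is a scalar on $\cE$. We obtain the strengthened duality.

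\begin{thm}\label{thm:dual}
Let $N,L,r,Q$ be arbitrary.

\noindent{\rm(I)} The unitary involution $\cR$ of $V_{r,Q}$ commutes with $\tau^{(2)}(t)$. For $k'>0$, $k'\ne1$,
\begin{align*}
\cR\,\widetilde T(q^*)\,\cR&=\mu^{(N-1)L+\Gamma}\,\widetilde T(q),\\
\cR\,H(k')\,\cR&=k'H(k'^{-1})+2(1-k')\Gamma ,
\end{align*}
with the same charge $Q$ and the same boundary condition $r$ on both sides. The operator $\Gamma$ is a function of $\tau^{(2)}$ with eigenvalues in $\{d,d-N\}$, and $\Gamma=0$ if $r=Q$.

\noindent{\rm(II)} A linear map $V_{r,Q}\to V_{Q,r}$ which intertwines the $\tau^{(2)}$-matrices, and intertwines $H(k')$ with $k'H(k'^{-1})$ for two values of $k'$, is $\Psi$ times a polynomial in the coefficients of $\tau^{(2)}(t)$.
\end{thm}
{\bf Remark.} Part (I) does not extend to a generic vertical rapidity $p=(x_p,y_p,\mu_p)$. By \cite{R09} (2.1) and (3.9), the $\tau^{(2)}$-matrices of $p$ and $p^*$ on the same space $V_{r,Q}$ have the leading $t$-coefficients $\mu_p^{2L}\omega^Q+\omega^r$ and $\omega^Q+\mu_p^{2L}\omega^r$, up to a common factor. For $r\ne Q$ they can be similar only if $\mu_p^{2L}=1$.

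\subsection{The duality map at the self-dual point}\label{ssec:sd}
Let $r=Q$, so that $\Psi$ acts on $V_{r,r}$. By Theorem \ref{thm:dual}, it is a multiple of $\cR$ on each $\cE$. To find the multiple we realize $\Psi$ as a limit of transfer matrices, a device known for the Ising and XXZ models \cite{AMF,VMY}.

On (\ref{curve}) one has $(\lambda-1)/(1-k')=(1-y^N)/k'$ and $1-x^N=(y^N-1)/\lambda$. Let $k'\to1$ and $\mu\to1$ with a generic $y$ fixed. In the limit $x^N+y^N=2$, and $\varepsilon_i=2\sin\frac{\theta_i}2=2(1-z_i)^{-1/2}$. By Theorem \ref{thm:OA}\,(II), the eigenvalue of $\widehat T$ on $v(s;1)$ is
\begin{equation}\label{Tsd}
\Big(\frac{N(1-x)}{1-x^N}\Big)^Lx^{P_a}y^{P_b}\frac{F(xy)}{F(1)}\prod_i\Big(1+\frac{s_i(y^N-1)}{\sqrt{1-z_i}}\Big).
\end{equation}
Now let $x\to\infty$ with $y/x\to\omega^{1/2}$. For $r=Q$, (\ref{Pab}) gives $P_a+P_b+2J+Nm_E=(N-1)L$. Writing $t_1,\dots,t_J$ for the roots of $F$, we find that (\ref{Tsd}) tends to
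$$
N^L\omega^{(P_b+J)/2}\prod_j(1-t_j)^{-1}\prod_i\frac{-s_i}{\sqrt{1-z_i}} .
$$

On the other hand, (\ref{W}) gives $W(n)\to(-1)^n\omega^{-n^2/2}$ and $\overline W(n)\to(-1)^n\omega^{n^2/2}$. With $n_\ell=\sigma_\ell-\sigma_{\ell+1}$, the squares in (\ref{T}) telescope:
$$
\widehat T_{\sigma',\sigma}\ \longrightarrow\ (-1)^r\omega^{-r^2/2}\,\omega^{r\sigma_1}\,\omega^{-\sum_\ell\sigma'_\ell n_\ell}.
$$
Applying this matrix to $|r;n\rangle$ shows that $\widehat T\to(-1)^r\omega^{-r^2/2}N^{(L+1)/2}\,\Psi$ on $V_{r,r}$. Comparison of the two limits yields

\begin{thm}\label{thm:Psi}
On the eigenspace of a Bethe triple in $V_{r,r}$ one has $\Psi=\chi\cR$, that is,
$$
\Psi\,v(s;1)=\chi\prod_{i=1}^{m_E}(-s_i)\ v(s;1),\qquad
\chi=\frac{(-1)^r\,\omega^{(r^2+P_b+J)/2}\,N^{(L-1)/2}}{\prod_{j=1}^J(1-t_j)\ \prod_{i=1}^{m_E}\sqrt{1-z_i}},
$$
where $t_j$ and $z_i$ are the roots of $F$ and $P$. In particular $|\chi|=1$.
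\end{thm}
{\bf Remark.} For $N=3$, $L=2$, $r=Q=0$ there are two Bethe triples. The triple $(1,1,0)$ has $m_E=1$, $z_1=-2$ and $\chi=1$. The triple $(1-t/t_1,0,2)$, with $t_1=1+{\rm i}\sqrt3$, has $m_E=0$ and $\chi=-{\rm i}$. In the basis $|0;n,-n\rangle$, $\Psi$ is the Fourier matrix $(\omega^{-nn'}/\sqrt3)$, whose eigenvalues are indeed $1,-1,-{\rm i}$.

\section{Concluding Remarks}\label{sec:end}
We have identified each eigenspace of the superintegrable $\tau^{(2)}$-model with the exterior algebra on the torsion of the cokernel of Baxter's operator. This gives the completeness of the Bethe ansatz with exact multiplicities. Together with normality it gives the simple roots of $P$ and the irreducibility of the Onsager sectors, from which the results on duality follow.

Several questions remain. For $r\ne Q$ the involution $\cR$ is defined through the spectral decomposition, and we do not know whether it has a local expression like that of $\Psi$. For inhomogeneous chains we have treated only the $\tau^{(2)}$-model, with positive $\xi_\ell$. Finally, the wedge condition of Lemma \ref{lem:wedge} uses only the Yang--Baxter algebra, whereas the description of the quantum space by strings is special to spin $\frac{N-1}{2}$. A replacement for the latter would be needed to settle the corresponding degeneracy problem \cite{FM} for the spin-$\frac12$ XXZ chain by this method.

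\end{document}
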